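# Gauss curvature flow with stationary and moving obstacles: sharp curvature estimates in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** K.-A. Lee and T. Lee proved $C^{1,1}$ regularity for the $\alpha$-Gauss curvature flow around an obstacle that shrinks strictly, with decreasing speed and increasing principal curvatures. We treat obstacles in arbitrary Lipschitz motion, including stationary ones. The $m$-th mean curvature is bounded for all $C^{1,1}$ convex data if and only if $m\ge n-1/\alpha$. In particular, $(n-1)\alpha\le1$ is the exact range for $C^{1,1}$ regularity in this class. For strictly shrinking obstacles and every $\alpha>0$, we remove both monotonicity hypotheses, replace an exponential curvature bound by a power law, and prove free boundary regularity without the restriction $\alpha\le1/n$. For stationary obstacles and every $\alpha>0$, we prove $C^{1,\gamma}$ regularity and smoothness away from the obstacle.

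## 1. Introduction

Let $n\ge1$ and $\alpha>0$. For a function $\psi$ on the round sphere $(S^n,g)$, put $r[\psi]=\nabla^2\psi+\psi g$. Set $K[\psi]=1/\det r[\psi]$ where $r[\psi]>0$, and $K[\psi]=+\infty$ elsewhere. If $\psi$ is the support function of a smooth convex body, the eigenvalues of $r[\psi]$ are the principal radii $r_i=1/\lambda_i$, and $K[\psi]$ is the Gauss curvature.

Let $\varphi(\cdot,t)$ be the support function of a convex obstacle $O_t$. The flow $\Sigma_t=\partial\Omega_t$ with this obstacle has a support function $u$ that solves
$$\min\{u_t+K[u]^\alpha,\ u-\varphi\}=0,\qquad u(\cdot,0)=u_0, \tag{P}$$
in the viscosity sense. Our standing hypothesis, with positive constants $\rho,R,\Lambda$, is the following.

**(H)** The functions $u_0-\rho$ and $\varphi(\cdot,t)-\rho$ are support functions, $\varphi(\cdot,0)\le u_0\le R$, and $\varphi$ is $\Lambda$-Lipschitz in $t\in[0,\infty)$.

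The first condition says that $\Sigma_0$ and $\partial O_t$ are convex and $C^{1,1}$, with principal curvatures in $[0,1/\rho]$.

### Previous results

The best results I know for (P) are due to Lee and Lee.

* For stationary obstacles, [LL1] proves $0\le\lambda_i\le C$ when $n=2$ and $\alpha\le1$.
* For all $n$ and $\alpha$, [LL2, Theorem 1.1] proves $c\le\lambda_i\le C$, and $\Sigma_t=\partial O_t$ for large $t$. There $\Sigma_0$ is smooth and strictly convex, $\varphi\in C^{3,1}$, and $\varphi_t<0$. Moreover, the speed $-\varphi_t$ is non-increasing, the principal curvatures of the obstacle are non-decreasing, and the initial speed is smaller than $\min K^\alpha$ on both $\Sigma_0$ and $\partial O_0$. If $\varepsilon$ is the least speed, the proof bounds $1/\lambda_i$ by a quantity of order $\exp(C/\varepsilon)$.
* For $\alpha\le1/n$, [LL2, Theorem 1.2] shows that the free boundary is $C^1$ under a uniform thickness assumption. The restriction on $\alpha$ makes the operator convex, as required by the general theory in [FS]. The theory in [AK] also assumes convexity.

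Without an obstacle, Andrews [A] proved $C^{1,1}$ regularity of weakly convex solutions for $n=2$, $\alpha=1$. For $\alpha>1/n$, solutions with a nondegenerate flat side separate from it like $\operatorname{dist}^{1+1/(n-1/\alpha)}$; see Huang, Wang and Zhou [HWZ]. This profile suggests the threshold in Theorem 1.

### New results

Let $\sigma_m$ be the $m$-th elementary symmetric function of the principal curvatures. On a nonsmooth convex hypersurface, "$\sigma_m\le C$" means that the corresponding curvature measure [S, §4.2] is at most $C$ times area.

**Theorem 1 (arbitrary motion).** *Assume (H).*

*(a) Problem (P) has a unique viscosity solution. It is locally Lipschitz on $S^n\times[0,\infty)$.*

*(b) If $m\in\{1,\dots,n\}$ and $m\ge n-1/\alpha$, then $\sigma_m\le C(n,\alpha,\rho,R,\Lambda,T)$ on $\Sigma_t$ for $t\le T$. In particular, if $(n-1)\alpha\le1$, then $\Sigma_t$ is $C^{1,1}$ with $0\le\lambda_i\le C$.*

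*(c) If $1\le m<n-1/\alpha$, there are a smooth convex $\Sigma_0$, a stationary round obstacle and a finite $T$ such that $\sigma_m$ has no uniform bound on $[0,T]$.*

**Theorem 2 (strictly shrinking obstacles, all $\alpha$).** *Assume (H), $u_0\in C^2$, $K[u_0]^\alpha\ge\varepsilon>0$, and $\varphi_t\le-\varepsilon$ on $[0,T]$. Then for $t\le T$ the hypersurface $\Sigma_t$ is $C^{1,1}$, and*
$$\rho^{\,n-1}(\varepsilon/\mathrm e)^{1/\alpha}\le\lambda_i\le C(n,\alpha,\rho,R,\Lambda)\,\varepsilon^{-1/\alpha}.$$
*The solution is smooth where $u>\varphi$ and $0<t<T$.*

Here $\mathrm e$ is Euler's number. Up to the factor $\mathrm e^{-1/\alpha}$, the lower bound is the one that the hypotheses give at $t=0$.

**Theorem 3 (stationary obstacles, all $\alpha$).** *Assume (H), $u_0\in C^2$, and $O_t\equiv O$. Let $m_0$ be the least positive integer with $m_0\ge n-1/\alpha$, and put*
$$N=n+1/\alpha,\qquad M=(m_0-1)N,\qquad d=\operatorname{dist}(\cdot,O).$$
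*For $0<t\le T$, the hypersurface $\Sigma_t\setminus O$ is smooth, and $c\,d^{N}\le\lambda_i\le C\,d^{-M}$ on it. The whole of $\Sigma_t$ is uniformly $C^{1,\gamma}$ with $\gamma=1/(1+2M)$. The constants depend on $T$ and the data.*

**Proposition 4 (coincidence).** *Assume (H), $\varphi_t\le0$, and $r[\varphi]\le R_0g$. Suppose that $-\varphi_t\le\Lambda_0<R_0^{-n\alpha}$ for all large $t$. Then $u=\varphi$ after a finite time $T^*$.*

Theorems 1(a) and 2, with Proposition 4, contain [LL2, Theorem 1.1]. Indeed, an obstacle admitted there has $r[\varphi]\le R_0g$ and $-\varphi_t\le2R/t$, and its speed is bounded below on $[0,T^*]$. Proposition 4 also applies to stationary uniformly convex obstacles. For these, Theorems 1(b) and 3 therefore hold uniformly for all time.

Let $\mathcal C=\{u=\varphi\}$ be the contact set and $\Gamma=\partial\{u>\varphi\}$ the free boundary.

**Theorem 5 (free boundary, all $\alpha$).** *In the setting of Theorem 2, let $P_0=(z_0,t_0)\in\Gamma$ with $0<t_0<T$. Suppose that $\varphi$ is $C^3$ near $P_0$ and that $-\varphi_t<K[\varphi]^\alpha$ at $P_0$.*

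*(a) If $\limsup_{s\to0}s^{-n-2}\,|\mathcal C\cap(B_s(z_0)\times(t_0-s^2,t_0))|>0$, then near $P_0$ the set $\Gamma$ is a $C^{1,\gamma'}$ graph in space-time, for some $\gamma'>0$.*

*(b) Otherwise, the slice $\{z\in B_s(z_0):(z,t_0-s^2)\in\mathcal C\}$ has minimal width $o(s)$ in any chart.*

The thickness assumption of [LL2] excludes (b). Thus Theorem 5 extends their free boundary theorem to all $\alpha>0$, with a weaker hypothesis and a stronger conclusion.

One case is not settled here. The initial hypersurface in Theorem 1(c) has a flat side. For uniformly convex data, a stationary obstacle and $(n-1)\alpha>1$, I do not know whether $\gamma$ in Theorem 3 can be raised to $1$.

### Method

We use two penalizations and show that they have the same limit. With an additive penalty, we bound the product of the $m$ largest curvatures by downward induction on $m$. The induction starts from a version of Tso's estimate [T]. Its Cauchy–Schwarz step is related to the one behind the exponent $1/(n-1)$ for degenerate Monge–Ampère equations [GTW]. With a multiplicative penalty, we weight the radii by the penalty itself. This refines the weight used in [LL2] and produces an exact cancellation.

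## 2. Viscosity solutions and approximation

A *viscosity solution* of (P) is a continuous family of support functions $u\ge\varphi$, with initial value $u_0$, satisfying two conditions at positive times.

* If a smooth $\psi$ touches $u$ locally from below, then $\psi_t+K[\psi]^\alpha\ge0$ at that point.
* If a smooth $\psi$ touches $u$ locally from above at a point where $u>\varphi$, then $\psi_t+K[\psi]^\alpha\le0$ there.

As usual for parabolic equations, it suffices that the touching hold up to the time in question. The problem is invariant under translations of $\mathbb R^{n+1}$.

Call a smooth $U$ on $S^n\times[0,T]$ with $r[U]>0$ a *$\delta$-approximation* if $|U(\cdot,0)-u_0|\le\delta$, $U\ge\varphi-\delta$, and $U_t\ge-K[U]^\alpha$, with equality where $U>\varphi+\delta$.

**Lemma 6.** *Let $U_k$ be $\delta_k$-approximations with $\delta_k\to0$, and let $u$ be any viscosity solution. Then $U_k\to u$ locally uniformly on $S^n\times[0,T)$.*

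*Proof.* Put $q=n\alpha+2$ and $\tau=\rho/(4(q+1)\Lambda)$. It suffices to prove convergence on compact subsets of $[0,\min(\tau,T))$, since we can then restart. Translate so that $\varphi(\cdot,0)\ge\rho$.

For $\theta$ near $1$, write $\psi^\theta(z,t)=\theta\psi(z,\theta^{-q}t)$. For $t\le\tau$,
$$\partial_\theta\varphi^\theta\ge\rho-2(q+1)\Lambda\tau=\rho/2. \tag{2.1}$$
Also $\partial_tU_k^\theta\ge-\theta^{-1}K[U_k^\theta]^\alpha$, with equality where $U_k^\theta>\varphi^\theta+\theta\delta_k$.

Fix $\theta>1$ and take $k$ large. Then $U_k^\theta>u$ initially, and $U_k^\theta>\varphi$ by (2.1). Since $\partial_tU_k^\theta+K[U_k^\theta]^\alpha>0$, there is no first touching point. Hence $U_k^\theta>u$.

Fix $\theta<1$ and take $k$ large. Then $U_k^\theta<u$ initially. At a first touching point, (2.1) gives $U_k^\theta\ge\varphi>\varphi^\theta+\theta\delta_k$. So $\partial_tU_k^\theta+K[U_k^\theta]^\alpha<0$ there, a contradiction. Hence $U_k^\theta<u$.

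Let $\theta\to1$ and use the continuity of $u$. ∎

We smooth the data by averaging over rotations near the identity and over small forward time shifts. We then add a small constant to $u_0$. For small $\delta>0$ this gives smooth data, within $O(\delta)$ of the original data on $[0,T]$, with
$$r[u_0]\ge\rho g,\qquad r[\varphi]\ge\rho g,\qquad|\varphi_t|\le\Lambda,\qquad u_0\ge\varphi(\cdot,0)+\delta.$$
Averaging preserves the other bounds on $\varphi_t$ and $r[\varphi]$ in our hypotheses, after an arbitrarily small decrease of $T$. If $u_0\in C^2$, the smoothed initial data converge in $C^2$.

In the a priori estimates below, $u_0$ and $\varphi$ denote the smoothed data, and $u$ solves
$$u_t=-F+\beta(v),\qquad F=\mathrm e^{\alpha f(v)}K^\alpha,\qquad v=u-\varphi. \tag{2.2}$$
The smooth penalties $\beta\ge0$ and $f\le0$ vanish on $[\delta,\infty)$. A solution with $v>0$ is therefore an $O(\delta)$-approximation.

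Equation (2.2) is parabolic and concave in $\nabla^2u$. It has a smooth solution for a short time. By the Evans–Krylov and Schauder estimates [K], the solution continues as long as $v$ and the radii stay in compact subsets of $(0,\infty)$. At a spatial maximum of $u$, either $v<\delta$ or $u_t<0$. So $u$, and hence $|\nabla u|$, is bounded independently of $\delta$.

## 3. The evolution of minors

Put $r=r[u]$, $b=r^{-1}$, $H=\sum\lambda_i$, $N=n+1/\alpha$, and
$$L=\frac1{\alpha F}\partial_t-b^{ij}\nabla_i\nabla_j,\qquad \ell=\frac1\alpha\log F=f(v)-\log\det r.$$
At a given point, choose an orthonormal frame diagonalizing $r$, with $\lambda_1\ge\dots\ge\lambda_n$. Extend it by parallel transport along radial geodesics, independently of time. At this point, provided $v\ge0$,
$$Lu=Hu-N+\frac{\beta}{\alpha F},\qquad v_{ii}=r_i-r[\varphi]_{ii}-v\le r_i-\rho. \tag{3.1}$$

For $I\subset\{1,\dots,n\}$ with complement $J$, define
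$$H_I=\sum_{i\in I}\lambda_i,\qquad D_I=\log\det(r_{ij})_{i,j\in I},\qquad \Theta=\sum_{i\in I,\,j\in J}\sum_{k=1}^n\lambda_i\lambda_j\lambda_k\,r_{ijk}^2.$$
Here $D_\emptyset=0$, and $r_{ijk}=\nabla_kr_{ij}$ is totally symmetric.

**Lemma 7.** *At the chosen point,*
$$LD_I=\Big(n-\frac1\alpha\Big)H_I-|I|H-\alpha\sum_{i\in I}\lambda_i\ell_i^2-\Theta+\sum_{i\in I}\lambda_iE_i, \tag{3.2}$$
*where*
$$E_i=-f'v_{ii}-f''v_i^2+\frac{\beta'v_{ii}+\beta''v_i^2+\beta}{\alpha F}.$$

*Proof.* We have $\partial_tr_{ii}=\nabla_i\nabla_iu_t+u_t$ and $F_{ii}=\alpha F(\ell_{ii}+\alpha\ell_i^2)$. Moreover,
$$\ell_{ii}=f'v_{ii}+f''v_i^2-\sum_k\lambda_k\nabla_i\nabla_ir_{kk}+\sum_{j,k}\lambda_j\lambda_kr_{ijk}^2.$$
The commutation formula $\nabla_i\nabla_ir_{kk}=\nabla_k\nabla_kr_{ii}+r_k-r_i$ (see [LL2, §2]) now gives
$$Lr_{ii}=n-\frac1\alpha-Hr_i-\alpha\ell_i^2-\sum_{j,k}\lambda_j\lambda_kr_{ijk}^2+E_i.$$
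Insert this into $LD_I=\sum_{i\in I}\lambda_iLr_{ii}+\sum_{i,j\in I}\sum_k\lambda_i\lambda_j\lambda_kr_{ijk}^2$. ∎

Suppose $I$ indexes the $|I|$ largest radii. Then $\mathrm e^{D_I}$ is at most the product of the $|I|$ largest radii nearby, with equality at the chosen point. So we may replace this product by the smooth function $\mathrm e^{D_I}$ at a maximum point. We write $P_m=\lambda_1\cdots\lambda_m$ and $P_0=1$.

## 4. Arbitrary motion: proof of Theorem 1(a), (b)

Take $f=0$. Take $\beta$ convex and non-increasing, with $\beta(0)=\rho^{-n\alpha}+\Lambda+1$. At a first zero of $v$ we would have $r\ge\rho g$ and hence $v_t\ge1$. Thus $v>0$ and $0\le\beta\le\beta(0)$.

**Lemma 8.** *If $1\le m\le n$ and $\mu:=m-n+1/\alpha\ge0$, then $P_m\le C(n,\alpha,\rho,R,\Lambda,T)$ as long as the solution exists and $t\le T$.*

*Proof.* We use downward induction on $m$, starting with $m=n$. Let
$$c(t)=\frac{n+1}{|S^n|}\int_{S^n}\varphi(z,t)\,z\,dz.$$
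This is the Steiner point of the convex set with support function $\varphi-\rho$, so it lies in that set. Hence
$$h:=u-c(t)\cdot z-\rho/2\in[\rho/2,C],\qquad |c'|\le(n+1)\Lambda.$$
By (3.1),
$$Lh\ge H(h+\rho/2)-N-\frac{|c'|}{\alpha F}. \tag{4.1}$$

Consider $W=\log P_m-\mu\log h-At$ on a compact interval of existence. It is bounded above at $t=0$. Suppose that its maximum occurs at a positive time.

Put $I=\{1,\dots,m\}$ and replace $\log P_m$ by $\pi=D_J-\log\det r$. Subtracting two instances of (3.2) gives
$$L\pi=\mu H_I+mH_J+\alpha\sum_{i\in I}\lambda_i\ell_i^2-\Theta-\sum_{i\in I}\lambda_iE_i. \tag{4.2}$$
At the maximum, $\pi_i=\mu h_i/h$. Therefore
$$\ell_i=\mu\frac{h_i}h-\sum_{j\in J}\lambda_jr_{jji}.$$
Since $\mu\ge0$ and $\mu+|J|=1/\alpha$, the Cauchy–Schwarz inequality yields
$$\alpha\ell_i^2\le\mu\frac{h_i^2}{h^2}+\sum_{j\in J}\lambda_j^2r_{jji}^2.$$
Multiply by $\lambda_i$ and sum over $i\in I$. The contribution of the last term is at most $\Theta$. That of the first term is absorbed by the gradient term in
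$$L(-\mu\log h)=-\mu\frac{Lh}h-\mu\sum_i\lambda_i\frac{h_i^2}{h^2}.$$
Also $\alpha FE_i\ge|\beta'|(\rho-r_i)$, by (3.1). Combining these facts with (4.1) and (4.2),
$$0\le LW\le-\frac\mu h\Big(\frac{\rho H}2-N\Big)-\frac{|\beta'|}{\alpha F}(\rho H_I-m)+\frac{\alpha mFH_J+2\mu|c'|/\rho-A}{\alpha F}.$$

If $m=n$, then $H_J=0$. If $m<n$, the induction hypothesis bounds both $F=P_n^\alpha$ and $H_J\le nP_{m+1}^{1/(m+1)}$. In either case we can fix $A$ so that the last term is negative.

One of the first two terms must then be positive, which forces $H_I<2N/\rho$. This bounds $W$ at its maximum, and so bounds $P_m$ everywhere. ∎

To continue the solution we need an upper bound for the radii, which may depend on $\delta$. Apply (3.2) with $I=\{n\}$. Since $n\lambda_n\le H$ and $\beta'r_n\le0$, we get $\alpha F\,LD_I\le C_\delta\lambda_n$. At a positive-time maximum of $\log r_n-t$, this gives $r_n\le C_\delta$. Together with $K\le C$, this keeps all radii in a compact subset of $(0,\infty)$. So the solution exists on $[0,T]$.

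Since $|u_t|\le K^\alpha+\beta(0)\le C$, a subsequence converges uniformly as $\delta\to0$ to a Lipschitz function. The limit is a viscosity solution by the usual stability argument, because $K$ is a continuous non-increasing function of $r$ with values in $(0,\infty]$. Lemma 6 gives uniqueness. As $T$ is arbitrary, (a) follows.

Finally, $\sigma_m\le\binom nmP_m$, and curvature measures are weakly continuous under Hausdorff convergence [S, §4.2]. So the bound on $\sigma_m$ passes to the limit. When $m=1$, the inequality $r[u]\ge cg$ also passes to the limit. A ball of radius $c$ then rolls freely in $\Omega_t$, so $\Sigma_t$ is $C^{1,1}$. This proves (b). ∎

## 5. Non-increasing obstacles: proofs of Theorem 2 and Proposition 4

Assume $\varphi_t\le0$ and take $\beta=0$. Choose $f$ so that $\mathrm e^{\alpha f(s)}$ is concave and non-decreasing, equals $2s/\delta$ for $0<s\le\delta/4$, and equals $1$ for $s\ge\delta$. Then
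$$f'\ge0,\qquad f''\le-\alpha f'^2. \tag{5.1}$$
At a spatial minimum of $v$ we have $K\le\rho^{-n}$, so $v_t\ge-2\rho^{-n\alpha}v/\delta$. Hence $v\ge c_\delta>0$ for $t\le T$.

**The speed.** Differentiating $\ell$ in time gives
$$LF=HF-f'(F+\varphi_t). \tag{5.2}$$
Translate so that $\varphi\ge\rho$ on $[0,T]$, and put $h=u-\rho/2$. At a positive-time maximum of $F/h$,
$$0\le\frac{LF}F-\frac{Lh}h=-f'\,\frac{F+\varphi_t}F-\frac{\rho H/2-N}h.$$
So either $F\le\Lambda$ or $H\le2N/\rho$ there. Since $F\le(H/n)^{n\alpha}$, we obtain
$$F\le C(n,\alpha,\rho,R,\Lambda). \tag{5.3}$$

At a spatial minimum of $F$, (5.2) gives $F_t\ge-\alpha f'F^2$. Thus $F_*:=\inf F\ge c_\delta>0$. At a positive-time space-time minimum, (5.2) also forces $F>-\varphi_t$. Under the hypotheses of Theorem 2, therefore,
$$F_*\ge\varepsilon-o(1)\qquad\text{as }\delta\to0. \tag{5.4}$$

**The radii.** Let $0\le k<n$, $J=\{1,\dots,k\}$ and $I=\{k+1,\dots,n\}$. In $L(D_I-f(v))$, the penalty terms with indices in $I$ cancel exactly. The remaining penalty terms are
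$$-\frac{f'v_t}{\alpha F}+\sum_{j\in J}\lambda_j(f'v_{jj}+f''v_j^2).$$
Using $-v_t\le F$, $nH_I\le|I|H$, (3.1) and (5.1), we get
$$L(D_I-f)\le-\frac{H_I}\alpha+f'\Big(k+\frac1\alpha-\rho H_J\Big)-\alpha\sum_{i\in I}\lambda_i\ell_i^2-\Theta-\alpha f'^2\sum_{j\in J}\lambda_jv_j^2. \tag{5.5}$$

Consider the function
$$r_{k+1}\cdots r_n\,\mathrm e^{-f}=P_kF^{-1/\alpha}.$$
At a positive-time maximum, (5.5) forces $\rho H_J<k+1/\alpha$. The arithmetic–geometric mean inequality then gives $P_k\le\mathrm e^{1/\alpha}\rho^{-k}$ at that point. At $t=0$ we have $P_k\le\rho^{-k}$. Hence, everywhere,
$$r_{k+1}\cdots r_n\,\mathrm e^{-f}=P_kF^{-1/\alpha}\le\rho^{-k}(\mathrm e/F_*)^{1/\alpha}. \tag{5.6}$$
This also holds for $k=n$, because $\mathrm e^{-f}$ is largest where $v$ is smallest, and $K\le\rho^{-n}$ there.

Taking $k=n-1$ and $k=1$ gives
$$r_n\le\rho^{1-n}(\mathrm e/F_*)^{1/\alpha},\qquad\lambda_1\le\rho^{-1}(\mathrm eF/F_*)^{1/\alpha}. \tag{5.7}$$
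So the penalized solution exists on $[0,T]$ whenever $\varphi_t\le0$. By Lemma 6 it converges to the viscosity solution, which is therefore non-increasing in time.

*Proof of Theorem 2.* Insert (5.3) and (5.4) into (5.7) and let $\delta\to0$. The bounds extend to $t=T$ by continuity. On compact subsets of $\{u>\varphi\}$ the penalty vanishes for small $\delta$, and interior estimates give smoothness. ∎

*Proof of Proposition 4.* We use the penalized solutions of this section. Let $\psi\ge\varphi(\cdot,t)$ be smooth with $r[\psi]\le R_0g$. At a spatial maximum of $w=u-\psi$ with $w\ge\delta$, the penalty vanishes and
$$u_t\le-(R_0+w)^{-n\alpha}. \tag{5.8}$$
Fix $s>0$ with $(R_0+2s)^{-n\alpha}>\Lambda_0$. The obstacles are nested, so they converge. Choose $t_1$ such that $\varphi(\cdot,t_1)-\varphi(\cdot,t)\le s$ and $-\varphi_t\le\Lambda_0$ for all $t\ge t_1$.

Apply (5.8) with $\psi=\varphi(\cdot,t_1)$. At a time $t_2$ independent of $\delta$, we get $u\le\psi+\delta$, and so $v\le2s$.

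From then on, apply (5.8) with $\psi=\varphi(\cdot,t)$. It shows that $\max v$ decreases at a fixed positive rate while it lies in $[\delta,2s]$. Thus $v\le\delta$ after a time $T^*$ independent of $\delta$. Let $\delta\to0$. ∎

## 6. Stationary obstacles: proof of Theorem 3

We keep the penalization of Section 5 and prove a Pogorelov-type estimate. Height functions serve as cutoffs, as in [CDKL]. The new point is that they also absorb the penalty term.

Let $X=\nabla u+uz$ be the position vector. We have $X_i=r_ie_i$, $X_t=-\nabla F-Fz$, and $b^{ij}\nabla_i\nabla_jX=\nabla\log\det r-nz$. Therefore
$$LX=(n-1/\alpha)z-f'\nabla v,\qquad L\frac{|X|^2}2\le C+Cf'-\sum_ir_i. \tag{6.1}$$

Fix a unit vector $a$ and put $\eta=X\cdot a-\varphi(a)-\delta$. The point $Y=\nabla\varphi+\varphi z$ lies in $O$, and $\nabla v=X-Y-vz$. Where $f'\ne0$ we have $v\le\delta$, and hence $\nabla v\cdot a\ge\eta$. Thus
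$$L\eta\le C-f'\eta. \tag{6.2}$$

**Step 1: $r_n\eta^N\le C$ on $\{\eta>0\}$, uniformly in $a$ and $\delta$.**

Put $\psi=N\log\eta+A|X|^2/2$ and $W=\log r_n-f+\psi$, with $A>0$ small. Since $u_0\in C^2$, $W$ is bounded above at $t=0$. At a positive-time maximum, $\psi_i=f'v_i-\lambda_nr_{nni}$ for all $i$. In particular,
$$\psi_n=\ell_n+\sum_{j<n}\lambda_jr_{jjn}.$$
By Cauchy–Schwarz,
$$\frac{\psi_n^2}{N-1}\le\alpha\ell_n^2+\sum_{j<n}\lambda_j^2r_{jjn}^2,\qquad \frac{\psi_j^2}{N-1}\le\alpha f'^2v_j^2+\lambda_n^2r_{nnj}^2\quad(j<n).$$
The second inequality occurs only for $n\ge2$, when $1+1/\alpha\le N-1$. So (5.5) with $I=\{n\}$ gives
$$L(D_I-f)\le(N-1)f'-\frac1{N-1}\sum_i\lambda_i\psi_i^2.$$
Since $N\eta_i/\eta=\psi_i-Ar_iu_i$, Cauchy–Schwarz also gives
$$N\frac{\eta_i^2}{\eta^2}\le\frac{\psi_i^2}{N-1}+A^2r_i^2u_i^2.$$
Combining these inequalities with (6.1) and (6.2),
$$0\le LW\le\frac C\eta-(1-CA)f'-A(1-CA)\sum_ir_i.$$
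Fix $A$ with $CA\le1/2$. Then $f'+r_n\le C/\eta$ at the maximum.

If $v\ge\delta/4$, then $\mathrm e^{-\alpha f}\le2$. Otherwise $\mathrm e^{-\alpha f}=\alpha\delta f'/2\le C/\eta$. In both cases $\mathrm e^W\le C\eta^{N-1-1/\alpha}\le C$. Since $f\le0$, Step 1 follows.

Outside $O$ we have $d(X)=\max_a(X\cdot a-\varphi(a))$. Hence
$$r_n\le C(d-\delta)^{-N}\qquad\text{where }d>\delta. \tag{6.3}$$

**Step 2: $v\ge c\,d^{N+2}$ where $d\ge4\delta$.**

Fix $z_0$, put $d=d(X(z_0))$, and choose $a$ with $X(z_0)\cdot a=\varphi(a)+d$. Extend $u$ and $\varphi$ homogeneously of degree one, so that $Du=X$.

Along $z_0-sa$, with $s\le1/2$, Step 1 gives $|\partial_s(X\cdot a)|\le Cd^{-N}$ as long as $X\cdot a\ge\varphi(a)+d/2$. The latter inequality therefore persists up to $s_0=c\,d^{N+1}$. By the subadditivity of $\varphi$,
$$u(z_0)\ge\varphi(z_0-s_0a)+s_0\varphi(a)+s_0d/2\ge\varphi(z_0)+s_0d/2.$$

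**Step 3: passage to the limit.**

We always have $d\ge v$. So on compact subsets of the limiting set $\{u>\varphi,\ t>0\}$, the penalty vanishes for small $\delta$, and (5.3) and (6.3) bound the radii above and below. The convergence is smooth there.

By Step 2, each point of $\Sigma_t\setminus O$ equals $X(z,t)$ for some $(z,t)$ in this set. Hence $\Sigma_t\setminus O$ is smooth and $\lambda_n\ge c\,d^N$. Lemma 8 then gives
$$\lambda_1\le P_{m_0}\lambda_n^{1-m_0}\le Cd^{-M}.$$

**Step 4: Hölder continuity of the normal.**

If $M=0$, use Theorem 1(b). Otherwise $2\gamma<1$.

For $x\in\Sigma_t$, let $p(x)$ be the nearest point of the convex set with support function $\varphi-\rho$. The unit vector $\bar\nu(x)=(x-p(x))/(\rho+d(x))$ is Lipschitz in $x$. Any outer unit normal $\nu$ at $x$ satisfies $x\cdot\nu\ge\varphi(\nu)\ge p(x)\cdot\nu+\rho$. It follows that
$$|\nu-\bar\nu(x)|^2\le2d(x)/\rho. \tag{6.4}$$

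Let $x$ and $y$ be joined in $\Sigma_t$ by a curve of length $s\le1$. If $d(x)\le2s^{2\gamma}$, then (6.4) gives $|\nu(x)-\nu(y)|\le Cs^\gamma$. Otherwise $d\ge s^{2\gamma}$ along the curve, and Step 3 gives
$$|\nu(x)-\nu(y)|\le Cs^{1-2\gamma M}=Cs^\gamma.$$
Intrinsic and Euclidean distances on $\Sigma_t$ are uniformly comparable. This completes the proof. ∎

## 7. Sharpness: proof of Theorem 1(c)

Here and in Section 8 we use the chart
$$U(y,t)=\sup_{x\in\Omega_t}(x'\cdot y-x_{n+1}),\qquad y\in\mathbb R^n,\quad x=(x',x_{n+1}).$$
In this chart the unconstrained equation is
$$U_t+\omega(y)(\det D^2U)^{-\alpha}=0,\qquad\omega=(1+|y|^2)^{(1-(n+2)\alpha)/2}. \tag{7.1}$$

Let $m\ge1$ and $(n-m)\alpha>1$. Write $\Delta_a=\{|x'|\le a,\ x_{n+1}=0\}$. Let $\Omega_0\subset\{x_{n+1}\ge0\}$ be a smooth convex body of revolution about the $x_{n+1}$-axis that contains $\Delta_1$. Let $O$ be a ball in its interior, centred on the axis.

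The solution is rotationally symmetric, by uniqueness. It is non-increasing in time, and it equals $O$ at a time $T^*$ by Proposition 4. Suppose that $\sigma_m\le C$ on $[0,T^*]$.

We first claim that if $\Delta_a\subset\Omega_t$ and $a\ge1/2$, then
$$U(y,t)\ge a|y|+2c_1|y|^{m+1}\qquad(|y|\le1), \tag{7.2}$$
with $c_1>0$ independent of $t$.

Regard $U$ as a convex function of $s=|y|$. Then $U(0)=0$ and $U'\ge a$. Let $Z$ be the closed zone of the lower part of $\Sigma_t$ whose points have a supporting plane of slope in $[s/2,s]$. On $Z$ we have $a\le|x'|\le U'(s+)$. So the area of $Z$ is at most $C(U'(s+)-a)$.

On a smooth uniformly convex hypersurface of revolution, $n-1$ principal radii are at least $|x'|/s$ in such a zone. Also $\sigma_m(\lambda)\,d\mathcal H^n=\sigma_{n-m}(r)\,dz$. Hence the zone has $\sigma_m$-measure at least $c\,s^{-(n-m)}s^n=c\,s^m$. By approximation and weak continuity, this lower bound also holds for $Z$.

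Thus $U'(s+)\ge a+c\,s^m$, and integration gives (7.2).

Now put $a(t)=1-t/(2T^*)$ and $\Psi=a(t)|y|+c_1|y|^{m+1}$. Then $\det D^2\Psi\ge c|y|^{m-n}$. For some $s_0\in(0,1]$ and all $0<|y|\le s_0$,
$$\Psi_t+\omega(\det D^2\Psi)^{-\alpha}\le-\frac{|y|}{2T^*}+C|y|^{(n-m)\alpha}<0. \tag{7.3}$$

Let $t_1$ be the largest time in $[0,T^*]$ with $\Delta_{a(t_1)}\subset\Omega_{t_1}$. Then $t_1<T^*$. By (7.2), $U\ge\Psi$ on $B_{s_0}$ at time $t_1$. By continuity, $U>\Psi$ on $\partial B_{s_0}$ during some interval $[t_1,t_2]$.

For $\kappa>0$, suppose that $\Psi-\kappa(1+t)$ first touches $U$ from below during this interval. By (7.3), the touching point has $y=0$. Then $A|y|^2-\kappa(1+t)$ also touches $U$ locally from below, for every $A>0$. This gives $\kappa\le(2A)^{-n\alpha}$, which is false for large $A$.

Letting $\kappa\to0$, we get $U(\cdot,t_2)\ge\Psi(\cdot,t_2)$ on $B_{s_0}$. Since $U(0,t_2)\le0$, it follows that $\Delta_{a(t_2)}\subset\Omega_{t_2}$. This contradicts the choice of $t_1$. ∎

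## 8. The free boundary: proof of Theorem 5

We follow Caffarelli's scheme of blow-up and directional monotonicity [C, PSU]. The convexity of the operator is replaced by two observations. Stationary blow-ups become tractable after a Legendre transform. Also, $|DV|^2$ is a strict subsolution once $V_t$ is small.

Use the chart (7.1), centred so that $P_0=(0,0)$. Let $\Phi$ represent the obstacle, and put $V=U-\Phi\ge0$. In this section $r$ denotes a radius. Write $Q_r=B_r\times(-r^2,r^2)$, and let $Q_r(P)$ be its translate.

By Theorems 1 and 2, $cI\le D^2U\le CI$ and $|V_t|+|D^2V|\le C$ near $P_0$. Almost everywhere,
$$V_t\ge\mathcal F(D^2V,y,t):=-\omega\det(D^2\Phi+D^2V)^{-\alpha}-\Phi_t,$$
with equality in $\{V>0\}$. On the relevant range, $\mathcal F$ is concave and uniformly elliptic. By hypothesis, $\mathcal F(0,P_0)<0$. Let $\mathcal M^+$ be the associated maximal Pucci operator. We use the Krylov–Safonov Harnack and weak Harnack inequalities [IS].

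The rescalings $V^r(y,t)=r^{-2}V(ry,r^2t)$ and their spatial gradients are precompact for locally uniform convergence.

### Proof of (b)

If the density is zero, every limit $V^0$ of the $V^r$ solves $V^0_t=\mathcal F(D^2V^0,P_0)$ for $t<0$. Indeed, it is a supersolution by stability. It is a subsolution by concavity and weak convergence of the derivatives.

Since $D^2V^0$ is bounded, the Evans–Krylov estimate on large cylinders gives $V^0=p(y)-bt$ for $t\le0$. Here $p\ge0$ is a quadratic form and $b\ge0$. They do not both vanish, because $\mathcal F(0,P_0)<0$. So the zero set of $V^0(\cdot,-1)$ lies in a hyperplane, which gives (b).

### Proof of (a)

Let $r_k\to0$ be radii along which the density is bounded below.

**Step 1: $V_t$ tends to zero at any point of positive upper density.**

Put $S(r)=\operatorname{ess\,sup}_{Q_r}|V_t|$. For small $h\ne0$, let
$$q_h=\frac{(V(y,t+h)-V(y,t))^+}{|h|}.$$
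Where $q_h>0$, the shifted function solves the equation, while $V$ is a supersolution. So $\partial_tq_h\le\mathcal M^+(D^2q_h)+C$ in the viscosity sense. Also $q_h=0$ on $\mathcal C-(0,h)$.

For some fixed $\kappa>0$, the contact set fills a fixed fraction of $B_{r_k}\times(-r_k^2,-2\kappa^2r_k^2)$. Apply the weak Harnack inequality to $S(3r_k)-q_h$, and let $h\to0$ from either side. This gives
$$S(\kappa r_k)\le(1-c)S(3r_k)+Cr_k^2.$$
Thus $S(0+)=0$.

Consequently $\mathcal M^+(D^2V)\ge c$ in $\{V>0\}$ near $P_0$. The maximum principle on time slices yields
$$\sup_{B_s(y)}V(\cdot,t)\ge c\,s^2\qquad\text{for }(y,t)\in\overline{\{V>0\}}\text{ and small }s. \tag{8.1}$$

**Step 2: the blow-up is convex.**

Along a subsequence, $V^{r_k}\to V^0$. By Step 1, $V^0$ is independent of time, and its zero set has positive measure. After a linear change of variables, $D^2\Phi(P_0)=I$. Then $U^0=|y|^2/2+V^0$ has constant Hessian determinant in $\{V^0>0\}$.

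Let $w$ be the Legendre transform of $U^0$, and put $Z=|x|^2/2-w\ge0$. Then $Z\in C^{1,1}$, and $\det D^2w$ is constant in $\{Z>0\}$. Differentiating twice in a direction $e$ gives $w^{ij}\partial_{ij}Z_{ee}\le0$ there.

Suppose that $\operatorname{ess\,inf}Z_{ee}=-b<0$. Take a minimizing sequence in $\{Z>0\}$, and rescale quadratically about each point by its distance to $\{Z=0\}$. The limit $\tilde Z\ge0$ is $C^{1,1}$ and solves the same equation smoothly in $B_1\cup\{\tilde Z>0\}$. Moreover, $\tilde Z_{ee}$ attains its minimum $-b$ at $0$.

By the strong maximum principle, $\tilde Z$ is a strictly concave parabola along $\mathbb Re$ until it vanishes. It then vanishes with nonzero slope, which is impossible for a nonnegative $C^1$ function. Hence $D^2w\le I$, so $V^0$ is convex.

The zero set of $V^0$ is therefore convex. After a rotation, it contains a ball $B_{2s}(-le_n)$ with $l>0$. Convexity gives $l\,\partial_nV^0\ge s|DV^0|$ in $B_s$. So there are $A,\theta>0$ with
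$$A\,\partial_eV^0\ge|DV^0|^2\quad\text{in }B_s,\qquad\text{whenever }|e-e_n|\le\theta. \tag{8.2}$$

**Step 3: the free boundary is Lipschitz.**

Let $\mathcal L=\partial_t-\mathcal F^{ij}\partial_{ij}$. In $\{V>0\}$, each first space or time derivative satisfies $|\mathcal LV_\xi|\le C$. Near $P_0$ we also have
$$\mathcal L|DV|^2\le C|DV|-c|D^2V|^2\le-2c_0<0.$$
This gives the following principle, for some $\varepsilon_0>0$ and all cylinders near $P_0$.

$(*)$ *Let $G$ be continuous on $\overline{Q_r(P)}$, zero on $\mathcal C$, and $C^2$ with $\mathcal LG\ge-c_0$ elsewhere. If $G-|DV|^2\ge-\varepsilon_0r^2$ in $Q_r(P)$, then $G\ge0$ in $Q_{r/2}(P)$.*

To prove it, fix $(y_1,t_1)\in Q_{r/2}(P)$. The function
$$G-|DV|^2+4\varepsilon_0\big(|y-y_1|^2+t_1-t\big)$$
is a supersolution in $\{V>0\}\cap(B_{r/2}(y_1)\times(t_1-r^2/4,t_1])$. It is nonnegative on the parabolic boundary of this set, so the minimum principle applies.

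By (8.2), $(*)$ applies to $G=Ar_k\partial_eV$ on $Q_{sr_k}$ for large $k$. Thus $\partial_eV\ge0$ near $P_0$ whenever $|e-e_n|\le\theta$.

Let $(y_1,t_1)\in\mathcal C$ be close to $P_0$. For small $r$, the function $V(\cdot,t_1)$ vanishes on $B_{\theta r}(y_1-re_n)$. Since $|V_t|$ is small, (8.1) shows that $V$ vanishes on the concentric ball of half the radius for $|t-t_1|\le r^2$. Every such contact point therefore has positive density. By Step 1, $V_t$ is continuous near $P_0$ and vanishes on $\mathcal C$.

We may now apply $(*)$ to $G=Ar_kV_n\pm r_k^2V_t$. In a fixed neighbourhood of $P_0$, we obtain
$$|V_t|+|DV|\le CV_n.$$
So $\{V>0\}$ is the region above a Lipschitz graph over $(y_1,\dots,y_{n-1},t)$.

Moreover, $V_n>0$ in this region. At a zero of $V_n$, all the nonnegative functions $\partial_eV$ would vanish and have a minimum. This would force $D^2V=0$, contrary to $\mathcal M^+(D^2V)\ge c$.

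**Step 4: the free boundary is $C^{1,\gamma'}$.**

We use a boundary Harnack iteration in the spirit of [DS]. Fix $P\in\Gamma$ near $P_0$ and a space or time derivative $V_\xi$. Let $a$ and $b$ be the infimum and supremum of $V_\xi/V_n$ on $Q_r(P)\cap\{V>0\}$. Put $\operatorname{osc}(r)=b-a$. Assume that $b-a\ge M_1r$, where $M_1$ will be chosen large.

Fix $\kappa$ small in terms of the Lipschitz constant of $\Gamma$. By (8.1), there is a point $P^*$ at time $t_P-r^2/2$, within spatial distance $\kappa r$ of $P$, where $V_n\ge cr$. Its spatial distance from $\Gamma$ is at least $cr$.

The two functions
$$\frac{V_\xi-aV_n}{b-a},\qquad\frac{bV_n-V_\xi}{b-a}$$
are nonnegative in $Q_r(P)$ and sum to $V_n$. So one of them, call it $G_1$, is at least $cr/2$ at $P^*$. It satisfies $|\mathcal LG_1|\le C/(M_1r)$.

Let $\eta>0$. If $M_1$ is large in terms of $\eta$, a Harnack chain gives $G_1\ge c_\eta r$ at the points of $Q_{\kappa r}(P)$ lying at least $\eta r$ above $\Gamma$. Choose $A_\eta>1$ so that
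$$G=r(A_\eta G_1-V_n)$$
is at least $|DV|^2$ at those points. At the other points of $Q_{\kappa r}(P)$, we have $G-|DV|^2\ge-C\eta r^2$. Also $\mathcal LG\ge-CA_\eta/M_1-Cr$.

Choose first $\eta$ small and then $M_1$ large. For small $r$, $(*)$ gives $G_1\ge V_n/A_\eta$ in $Q_{\kappa r/2}(P)$. Including the case $b-a<M_1r$, we have shown that
$$\operatorname{osc}(\kappa r/2)\le\max\{(1-A_\eta^{-1})\operatorname{osc}(r),\ M_1r\}.$$
Hence $\operatorname{osc}(r)\le Cr^{2\gamma'}$ for some $\gamma'>0$, uniformly in $P$.

The level sets $\{V=\tau\}$ are graphs with slopes $-V_\xi/V_n$, and they converge uniformly to $\Gamma$ as $\tau\downarrow0$. The oscillation bound passes to the slopes of $\Gamma$. Thus $\Gamma$ is a $C^{1,\gamma'}$ graph in space-time. ∎
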